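\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conv}{\operatorname{conv}}

\title{Approximation Schemes for Longest Noncrossing\\ Matchings, Paths, and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Alon, Rajagopalan, and Suri initiated the study of longest noncrossing structures on a planar point set. They approximated the longest noncrossing perfect matching within a factor of $2/\pi$. The known ratios for noncrossing spanning paths and cycles are at most $2/\pi$, even on dense point sets.

We give a quasi-polynomial-time approximation scheme for the longest noncrossing perfect matching of an arbitrary point set in general position. It rests on a completion theorem: a noncrossing matching that misses $k$ of $n$ points, with $n$ even, can be turned in polynomial time into a noncrossing perfect matching that is shorter by at most $O(D\sqrt{kn}\log(2n/k))$, where $D$ is the diameter. For a class of inputs that includes all dense point sets, we obtain polynomial-time approximation schemes for all three problems. On these inputs, the longest noncrossing path and cycle are both asymptotically twice as long as the longest noncrossing matching.
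\end{abstract}

\section{Introduction}

Many problems in geometric network design ask for a graph on a given point set that has optimal length and no crossings. When the length is minimized, the triangle inequality usually takes care of the crossings. When it is maximized, the two requirements compete. Aloupis et al.~\cite{source} recently constructed arbitrarily large point sets on which they do not: the longest spanning path, spanning cycle, or perfect matching of such a set is noncrossing. Their constructions are delicate. On a general point set one has to give up some length to avoid crossings, and the task is to give up as little as possible.

Alon, Rajagopalan, and Suri~\cite{ars} introduced this task for perfect matchings, spanning paths, and spanning trees. They conjectured that the three problems are NP-hard, and gave approximation algorithms with ratios $2/\pi$, $1/\pi$, and $1/2$, respectively. After a series of improvements the ratio for trees is $0.546$~\cite{cabello}. Dumitrescu and T\'oth~\cite{dt} raised the ratio for paths to $2/(\pi+1)$. They also obtained the ratio $2/\pi-o(1)$ for paths and for cycles on broad classes of inputs, which contain the dense point sets. To our knowledge, no ratio better than $2/\pi$ has been published for matchings.

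These algorithms for matchings, paths, and cycles are analyzed against the longest structure with crossings allowed. For points spread evenly on a circle, this comparison cannot certify a ratio above $2/\pi$. A better guarantee has to use the fact that the optimum is itself noncrossing.

\begin{question}\label{q}
Can the longest noncrossing perfect matching, spanning path, and spanning cycle be approximated within a factor of $1-\eps$, for every $\eps>0$?
\end{question}

A noncrossing matching is a set of disjoint segments. Adamaszek, Har-Peled, and Wiese~\cite{ahw} gave a quasi-polynomial-time approximation scheme (QPTAS) for selecting disjoint segments of maximum weight. Their algorithm discards the segments that meet its separators, so it leaves points unmatched, and this cannot be repaired locally. For example, take points in convex position, matched by parallel chords, with one unmatched point above all the chords and one below. Every chord has an odd number of points on each side. Hence none of the chords belongs to any noncrossing perfect matching.

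\subsection{Our Contributions}

We answer Question~\ref{q} for perfect matchings by a QPTAS that works on every point set in general position (Theorem~\ref{thm:qptas}). In particular, the problem is not APX-hard unless NP has quasi-polynomial-time algorithms. The main ingredient is a completion theorem (Theorem~\ref{thm:complete}): although matching a few additional points may force every edge to change, it need not cost much length. We prove it by trapping the new matching between a family of concave curves and a family of convex curves, and finding it there as a fixed point of a monotone map.

We also answer Question~\ref{q} for all three structures, in polynomial time, on \emph{diffuse} point sets (Theorem~\ref{thm:diffuse}). These include the dense sets and, with high probability, random samples from a bounded density of bounded support. Two things remain open on arbitrary inputs: approximation schemes for paths and cycles, and a polynomial running time for matchings.

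Section~\ref{sec:sandwich} proves the fixed-point lemma. Section~\ref{sec:match} treats perfect matchings, and Section~\ref{sec:cycles} treats paths and cycles. Section~\ref{sec:more} records two further structural facts.

\subsection{Preliminaries}

Throughout, $P$ is a set of $n$ points in the plane, no three collinear, and $D$ is its diameter. Edges are straight segments. The length $|G|$ of a geometric graph $G$ is the sum of the lengths of its edges. Algorithms receive rational coordinates of total bit length $L$. They evaluate lengths to polynomially many bits, and the rounding errors are absorbed by our error terms.

Any set of equally many red and blue points has a noncrossing red--blue perfect matching, which can be computed in polynomial time~\cite{hs}. This gives a standard lower bound.

\begin{observation}\label{obs:star}
Let $n$ be even, let $o$ be a point whose coordinates are medians of the coordinates of $P$, and let $S=\sum_{p\in P}|op|$. Every matching on $P$ has length at most $S$, and some noncrossing perfect matching has length at least $S/2$.
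\end{observation}
\begin{proof}
The first claim is the triangle inequality. Matching the left half of $P$ to the right half gives length at least $\sum_p|x(p)-x(o)|$. The same holds for the $y$-coordinate, and the two sums add up to at least $S$.
\end{proof}

We use the following result as a black box. It is stated in~\cite{ahw} for polygons, and it applies to segments after thickening them slightly.

\begin{lemma}[\cite{ahw}]\label{lem:ahw}
Given $m$ closed segments with positive weights and a number $\delta>0$, one can compute a pairwise disjoint subfamily of weight at least $1-\delta$ times the maximum, in time $2^{\mathrm{poly}(\log m,1/\delta)}$ times a polynomial in the input size.
\end{lemma}

\section{Straightening Monotone Curves}\label{sec:sandwich}

In this section we give a condition under which a family of $x$-monotone curves can be replaced by a nearby noncrossing matching. The idea of placing a solution between a subsolution and a supersolution is borrowed from Perron's method and Tarski's fixed-point theorem~\cite{tarski}.

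Let $p_j=(x_j,y_j)$, for $j=1,\dots,n$, with $x_1<\dots<x_n$. Suppose that every point is labeled \emph{left} or \emph{right}. Let $m_j$ be the number of left points minus the number of right points among $p_1,\dots,p_j$, and assume that $m_j\ge0$ for all $j$ and $m_0=m_n=0$. A matching \emph{respects} the labels if every edge has a left point at its left end and a right point at its right end.

A \emph{profile} $Y$ assigns to every $j$ a nondecreasing list $Y_j=(Y_{j,1},Y_{j,2},\dots)$ of $\min\{m_{j-1},m_j\}$ real numbers. These are the heights at which curves pass through the line $x=x_j$. An entry $Y_{j,i}$ is \emph{low} if $Y_{j,i}\le y_j$, and \emph{high} otherwise. Profiles are compared entry by entry.

A profile is drawn as follows. If $p_j$ is a left point, let $Y_j^-=Y_j$, and obtain $Y_j^+$ by inserting $y_j$ into $Y_j$ just after the low entries. If $p_j$ is a right point, exchange the roles of $Y_j^-$ and $Y_j^+$. The lists $Y_j^+$ and $Y_{j+1}^-$ both have $m_j$ entries. Join them in sorted order by segments across the slab $x_j\le x\le x_{j+1}$. These segments link up into $x$-monotone curves from left points to right points, and every point of $P$ is an end of exactly one curve.

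Put $u=Y_{j-1}^+$ and $w=Y_{j+1}^-$. The curve through the entry $Y_{j,i}$ meets the lines $x=x_{j-1}$ and $x=x_{j+1}$ at the heights
\begin{equation}\label{eq:neighbors}
\begin{array}{ll}
u_i \text{ and } w_i & \text{if the entry is low,}\\
u_i \text{ and } w_{i+1} & \text{if it is high and $p_j$ is a left point,}\\
u_{i+1} \text{ and } w_i & \text{if it is high and $p_j$ is a right point.}
\end{array}
\end{equation}
Let $c(Y)_{j,i}$ be the height at $x=x_j$ of the chord joining these two neighboring points. We call $Y$ \emph{concave} if $Y\ge c(Y)$, \emph{convex} if $Y\le c(Y)$, and \emph{straight} if $Y=c(Y)$. These conditions say that every curve in the drawing has the corresponding shape.

The curves of a drawing never reverse their vertical order. By general position, the drawing of a straight profile is therefore a noncrossing perfect matching that respects the labels. Conversely, every such matching is the drawing of a unique straight profile.

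\begin{observation}\label{obs:mono}
If $Y$ is a profile, then so is $c(Y)$. If $X\le Y$, then $c(X)\le c(Y)$.
\end{observation}
\begin{proof}
The heights in~\eqref{eq:neighbors} do not decrease when $i$ increases or when the entry changes from low to high. Since the low entries come first, each list of $c(Y)$ is sorted. If $X\le Y$, then $X_j^\pm\le Y_j^\pm$ for every $j$, and every entry that is high in $X$ is high in $Y$. This gives the second claim.
\end{proof}

\begin{lemma}[Sandwich lemma]\label{lem:sandwich}
Let $A$ be a concave profile and $B$ a convex profile with $B\le A$. Then a straight profile $X$ with $B\le X\le A$ exists and can be computed in polynomial time.
\end{lemma}
\begin{proof}
We maintain a concave profile $Y$ between $B$ and $A$, starting with $Y=A$. Let $r_j$ be the number of low entries of $Y_j$. Let $c^r$ be the map $c$, evaluated as if exactly the first $r_j$ entries of the $j$th list were low. This map is affine and monotone. Solve the following linear program: minimize the sum of all entries of a profile $X$, subject to
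\[
B\le X\le A,\qquad X\ge c^r(X),\qquad X_{j,i}\le y_j\ \ (i\le r_j),\qquad X_{j,i}\ge y_j\ \ (i>r_j).
\]
The program is bounded, and $Y$ is feasible. Let $X$ be an optimal solution. Regarding an entry equal to $y_j$ as low rather than high does not change the lists $X_j^\pm$, and it can only lower the chord of that entry. Thus $c(X)\le c^r(X)\le X$, and $X$ is concave.

If $X$ has more low entries than $Y$, we repeat the step with $Y=X$. This happens at most $n^2$ times. Otherwise $X_{j,i}>y_j$ for all $i>r_j$, and $c(X)=c^r(X)$. In this case consider the profile $X'=(1-\theta)X+\theta\, c(X)$ for a small $\theta>0$. By Observation~\ref{obs:mono},
\[
B\le c(B)\le c(X)\le X'\le X\le A
\qquad\text{and}\qquad
c^r(X')\le c^r(X)=c(X)\le X'.
\]
The low entries remain low, and the high entries remain high if $\theta$ is small. Hence $X'$ is feasible. The optimality of $X$ now gives $c(X)=X$.
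\end{proof}

\section{Longest Noncrossing Perfect Matchings}\label{sec:match}

The following is the main result of the paper.

\begin{theorem}\label{thm:qptas}
There is an absolute constant $\kappa$ with the following property. For every fixed $\eps>0$, given an even number $n$ of points in general position, one can compute a noncrossing perfect matching of length at least $1-\eps$ times the maximum, in time $2^{O(\log^{\kappa}n)}L^{O(1)}$.
\end{theorem}

In Section~\ref{sec:two} we add two points to a matching while barely changing the number of edges below any point of the plane. In Section~\ref{sec:length} we show that these numbers control the length. In Section~\ref{sec:scheme} we assemble the algorithm.

\subsection{Adding Two Points}\label{sec:two}

Assume that the points of $P$ have distinct $x$-coordinates. Let $z$ be a point whose $x$-coordinate differs from all of them. For a matching or a drawn profile $M$, let $h_M(z)$ be the number of its edges or curves that pass below $z$. Note that $X\le Y$ implies $h_X\ge h_Y$.

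\begin{lemma}\label{lem:two}
Let $M$ be a noncrossing matching, and let $p$ and $q$ be unmatched points with $x(p)<x(q)$. Label $p$ and the left endpoints of $M$ as left, and label $q$ and the right endpoints of $M$ as right. In polynomial time one can compute a noncrossing perfect matching $M'$ of the labeled points that respects the labels and satisfies $|h_{M'}(z)-h_M(z)|\le1$ for all $z$.
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:sandwich} for the labeled points. Fix $H>\max_j|y_j|$. We construct a concave profile $A$ and a convex profile $B$ that are both close to $M$.

Shoot a ray upward from $p$. Suppose that it hits an edge of $M$, and let $e$ be the first such edge. Delete the part of $e$ to the left of the hit point, and attach the rest of $e$ to $p$ by the vertical segment. The left endpoint of $e$ is now unmatched, and we repeat the step from there. The process moves to the left, so eventually a ray hits no edge. We stop this last ray at height $H$. Run the mirror image of this process from $q$, again shooting upward, but deleting right parts and moving to right endpoints. Finally, join the two points at height $H$ by a horizontal segment.

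The first process takes place in $x\le x(p)$ and the second in $x\ge x(q)$. The deleted parts have $x$-projections with disjoint interiors. We obtain pairwise disjoint curves that join the left points to the right points. Each curve has one nonvertical segment, possibly preceded by a vertical ascent and followed by a vertical descent.

Replace every curve by the polygonal curve through its two ends and its points on the lines $x=x_j$ strictly between them. The new curve is concave and lies on or below the old one. The new curves are still pairwise disjoint, because their order on each line $x=x_j$ is unchanged. Thus they form the drawing of a concave profile $A$. Since at most one deleted part passes below $z$,
\begin{equation}\label{eq:hA}
h_A(z)\ge h_M(z)-1 .
\end{equation}
Shooting downward to height $-H$ instead gives a convex profile $B$ with
\begin{equation}\label{eq:hB}
h_B(z)\le h_M(z)+1 .
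\end{equation}

To compare $A$ and $B$, let $Z_j$ be the sorted list of heights at which the interiors of edges of $M$ cross the line $x=x_j$. If $x(p)<x_j<x(q)$, then $A_j$ is $Z_j$ with $H$ added, and $B_j$ is $Z_j$ with $-H$ added. For every other $j$, the list $A_j$ is obtained from $Z_j$ by replacing at most one entry by $H$, and $B_j$ by replacing at most one entry by $-H$. In both cases $B_j\le A_j$.

Lemma~\ref{lem:sandwich} yields a noncrossing matching $M'$ with $h_A\le h_{M'}\le h_B$. The claim follows from~\eqref{eq:hA} and~\eqref{eq:hB}.
\end{proof}

\subsection{Completing a Matching}\label{sec:length}

Fix a point $o$. Let $S=\sum_{p\in P}|op|$ and $R=\max_{p\in P}|op|$. Let $T(t)$ be the sum of the $t$ largest distances $|op|$, with $T(t)=S$ for $t\ge n$. Note that $T(at)\le aT(t)$ for every positive integer $a$.

\begin{theorem}\label{thm:complete}
Let $n$ be even, and let $M$ be a noncrossing matching on $P$ with $k>0$ unmatched points. In polynomial time one can compute a noncrossing perfect matching $M'$ on $P$ such that, for every $o$, every $\rho>0$, and every $\tau\in[n^{-2},1/2]$,
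\begin{equation}\label{eq:complete}
|M'|\ge|M|-O\Big(\tau\log(1/\tau)\,(S+n\rho)+T(kJ)\Big),
\qquad J=\Big\lceil\frac2\tau\ln\Big(2+\frac R\rho\Big)\Big\rceil .
\end{equation}
In particular, $|M'|\ge|M|-O\big(D\sqrt{kn}\,\log(2n/k)\big)$.
\end{theorem}
\begin{proof}
Consider the directions $(1,i/n^2)$, for $i=1,\dots,n^2$, as candidates for the $x$-axis. At least half of them give the points distinct $x$-coordinates. For each such direction we apply Lemma~\ref{lem:two} $k/2$ times, and we return the longest of the resulting perfect matchings.

Fix one direction and its matching $M'$. The endpoints of $M$ keep their labels, and $|h_{M'}-h_M|\le k/2$. Draw vertical lines at distances $\rho((1+\tau)^i-1)$ on both sides of $o$, for $i=0,\dots,J$, and shift them slightly so that they avoid $P$. They bound $2J$ strips that cover $P$. The strip containing a point $p$ has width at most $2\tau(|op|+\rho)$. A \emph{stub} is the part of an edge of $M$ inside a strip that contains an endpoint of that edge.

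Let $\ell$ be a generic line, and consider one strip. Let $z$ and $z'$ be the points of $\ell$ on its left and right sides. Orient all edges from left to right. Let $\phi(M)$ be the number of edges of $M$ that cross $\ell$ downward in the strip, minus the number that cross it upward. Then
\[
h_M(z')-h_M(z)=\phi(M)+\sigma(M),
\]
where $\sigma(M)$ is the number of left endpoints minus the number of right endpoints of $M$ in the strip below $\ell$. The same identity holds for $M'$, and $|\sigma(M')-\sigma(M)|\le k/2$. Hence $|\phi(M')-\phi(M)|\le2k$.

Two edges of $M$ that span the strip cannot cross $\ell$ there in opposite senses, since they would then cross each other. So $|\phi(M)|$ is at least the number of crossings of $M$ with $\ell$ in the strip, minus twice the number of these that lie on stubs. On the other hand, $M'$ crosses $\ell$ at least $|\phi(M')|$ times in the strip. Write $\mathrm{cr}(\cdot,\ell)$ for the total number of crossings with $\ell$. Summing over the strips, we get
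\begin{equation}\label{eq:line}
\mathrm{cr}(M,\ell)-\mathrm{cr}(M',\ell)\le 2\,\mathrm{cr}(\text{stubs},\ell)+\min\{4kJ,\ \mathrm{cr}(M,\ell)\}.
\end{equation}

By the Cauchy--Crofton formula, the length of a segment is the measure of the set of lines that meet it, where the lines at distance between $r$ and $r+dr$ from $o$ have measure $\pi\,dr$. An edge that meets a line at distance $r$ from $o$ has an endpoint at distance at least $r$ from $o$. The last term of~\eqref{eq:line} therefore integrates to at most
\[
\pi\int_0^\infty\min\big\{4kJ,\ \#\{p\in P:|op|\ge r\}\big\}\,dr=\pi\,T(4kJ).
\]
Consequently $|M|-|M'|\le2\,|\text{stubs}|+4\pi\,T(kJ)$.

It remains to find a direction in which the stubs are short. For an edge $e=pq$ of $M$, let $w_e=|op|+|oq|+2\rho\ge|e|$, and let $\beta_e$ be its angle with the $x$-axis. The stubs of $e$ have total length at most $w_e\min\{1,2\tau/|\cos\beta_e|\}$. Consecutive candidate directions differ by an angle of $\Omega(n^{-2})$, so the fraction of our directions with $|\cos\beta_e|\le s$ is $O(s+n^{-2})$. Summing over dyadic ranges of $s$ shows that the average stub length of $e$ is $O(w_e\,\tau\log(1/\tau))$. Since $\sum_e w_e\le S+n\rho$, some direction satisfies~\eqref{eq:complete}.

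For the last claim take $o\in P$, $\rho=D$, and $\tau=\frac12\sqrt{k/n}$, and use $T(t)\le tD$.
\end{proof}

\subsection{The Approximation Scheme}\label{sec:scheme}

\paragraph{Overview.} We call Lemma~\ref{lem:ahw} with a bonus for every edge, so that few points stay unmatched, and we complete the result by Theorem~\ref{thm:complete}. The term $T(kJ)$ is too large if a few distant points carry much of the length. We therefore match the most distant points separately at the start.

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Let $\OPT$ be the maximum length, and choose $o$ as in Observation~\ref{obs:star}, so that $S\le2\,\OPT$. It suffices to find a noncrossing perfect matching of length $\OPT-O(\eps S)$. Assume that $1/\eps\ge2$ is an integer, and put $\Lambda=\eps^{-5}$. If $n<\Lambda^{1+1/\eps}$, we use exhaustive search.

Otherwise let $N_i=\Lambda^i\lfloor n/\Lambda^{1+1/\eps}\rfloor$. The differences $T(N_{i+1})-T(N_i)$, for $0\le i<1/\eps$, add up to at most $S$. Thus one of these values $N=N_i$ satisfies
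\begin{equation}\label{eq:gap}
T(\Lambda N)-T(N)\le\eps S.
\end{equation}
The algorithm tries all of them. Put $\delta=N/n$, so that $\frac12\Lambda^{-1-1/\eps}\le\delta\le\Lambda^{-2}$.

\medskip\noindent\emph{Step 1: the distant points.} Color the $N$ points farthest from $o$ red and the others blue. While a red point remains, some remaining point farthest from $o$ is red, and this point is a vertex of the convex hull of the remaining points. Sweep a line over the remaining points in a generic direction in which this vertex comes first. Blue points are in the majority, so at some moment the line has passed equally many red and blue points. Match these by a noncrossing red--blue matching, remove them, and repeat.

Let $M_1$ be the union of these matchings, and let $P_0$ be the set of $n-2N$ points that remain. Each removed group is separated by a line from the points that remain after it. Hence $M_1$ is noncrossing and disjoint from $\conv P_0$. By the triangle inequality and~\eqref{eq:gap},
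\[
|M_1|\ge T(N)-\big(T(2N)-T(N)\big)\ge T(N)-\eps S .
\]
Let $M^*$ consist of the edges of an optimal solution with both endpoints in $P_0$. The other edges of that solution have at most $4N$ endpoints, so their total length is at most $T(4N)\le T(N)+\eps S$. Thus $M^*$ leaves at most $2N$ points of $P_0$ unmatched, and
\begin{equation}\label{eq:step1}
|M_1|+|M^*|\ge\OPT-2\eps S.
\end{equation}

\medskip\noindent\emph{Step 2: an almost perfect matching.} Let $\gamma=\eps S/N$. Give each segment $e$ spanned by $P_0$ the weight $|e|+\gamma$, and apply Lemma~\ref{lem:ahw} with accuracy $\delta$. The result is a noncrossing matching $M$ on $P_0$. Every matching has weight at most $S+\gamma n/2$, and $\delta(S+\gamma n/2)\le2\eps S$. So, if $g$ is the number of edges of $M^*$ minus the number of edges of $M$, then
\[
|M|\ge|M^*|+\gamma g-2\eps S .
\]
Since $g\ge-N$, this gives
\begin{equation}\label{eq:step2}
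|M|\ge|M^*|-3\eps S.
\end{equation}
Since $|M|\le S$, it also gives $g\le2S/\gamma=2N/\eps$. Hence $M$ leaves $k\le2N+2g\le5N/\eps$ points of $P_0$ unmatched.

\medskip\noindent\emph{Step 3: completion.} If $k=0$, let $M'=M$. Otherwise let $M'$ be the matching given by Theorem~\ref{thm:complete} for $P_0$ and $M$, and use~\eqref{eq:complete} with $\rho=S/n$ and $\tau=\eps^2$. The first error term is $O(\eps S)$. Every point of $P_0$ is within distance $S/N=\rho/\delta$ of $o$. Therefore $J=O(\eps^{-2}\log(1/\delta))=O(\eps^{-4})$, and $kJ=O(\Lambda N)$. As $P_0$ contains no red point, its $(\Lambda-1)N$ largest distances from $o$ add up to at most $\eps S$, by~\eqref{eq:gap}. So the second error term is also $O(\eps S)$.

The union $M_1\cup M'$ is a noncrossing perfect matching on $P$. By~\eqref{eq:step1} and~\eqref{eq:step2}, its length is $\OPT-O(\eps S)$. Apart from the calls to Lemma~\ref{lem:ahw}, all steps take polynomial time, and $1/\delta$ is bounded in terms of $\eps$.
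\end{proof}

\section{Longest Noncrossing Paths and Cycles}\label{sec:cycles}

We call $P$ \emph{$\alpha$-diffuse} if, for every $r>0$, each disk of radius $rD$ contains at most $\alpha(r^2n+\sqrt n)$ of its points. A set is \emph{dense} if the ratio of its largest to its smallest distance is $O(\sqrt n)$. Dense sets are $O(1)$-diffuse by a packing argument. By Chernoff's bound, so is a sample from a fixed bounded density of bounded support, with probability tending to one.

Let $\mu(P)$ be the maximum length of a noncrossing matching on $P$, perfect or not.

\begin{theorem}\label{thm:diffuse}
For every fixed $\alpha\ge1$ and $\eps>0$, there are polynomial-time $(1-\eps)$-approximation algorithms for the longest noncrossing spanning cycle, spanning path, and perfect matching of an $\alpha$-diffuse point set. On such sets, the longest noncrossing spanning cycle and spanning path both have length $(2+o(1))\,\mu(P)$ as $n\to\infty$.
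\end{theorem}

\subsection{A Cycle from a Matching: An Overview}

We show that almost all the length of a noncrossing matching lies in a bounded number of thin, disjoint convex polygons, which we call cores. Inside a core, a zigzag across a bisecting line is nearly twice as long as any matching. We extend the cores to a convex subdivision, build one simple polygon in each cell, and glue these polygons along common edges.

The construction is determined by a \emph{plan}. A plan lists the point set of each cell, the pairs of points along which we glue, and the bisection used in each core. It has \emph{size} at most $K$ if it consists of at most $K$ subsets of $P$, each obtained by intersecting $P$ with at most $K$ halfplanes and then adding or removing at most $K$ points. All plans of size at most $K$ can be enumerated in time $n^{O(K^2)}$. For each of them, the construction below can be attempted, and its output checked, in polynomial time.

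\begin{lemma}\label{lem:plan}
For every $\alpha$ and $\delta>0$ there is a $K$ such that every $\alpha$-diffuse set $P$ with $n\ge K$ has a plan of size at most $K$ that yields a noncrossing spanning cycle of length at least $2\mu(P)-O(\delta nD)$. The implied constant is absolute.
\end{lemma}

The proof uses compactness, so it gives no explicit bound on $K$, and none on the exponent of the running time. We first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Inputs of bounded size are solved exhaustively. For large $n$, a disk of radius $D/(2\sqrt\alpha)$ contains at most half of the points. Observation~\ref{obs:star}, applied after removing one point if $n$ is odd, gives $\mu(P)=\Omega(nD/\sqrt\alpha)$. A noncrossing path or cycle splits into two noncrossing matchings and at most one more edge, so its length is at most $2\mu(P)+D$. Now apply Lemma~\ref{lem:plan} with a small $\delta$, and take the longest cycle over all plans. Deleting an edge gives the path. For even $n$, the longer of the two perfect matchings in the cycle gives the matching.
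\end{proof}

\subsection{A Polygon in One Cell}

A point \emph{sees} an edge of a path or polygon if no other edge enters the triangle spanned by the point and the edge. The point can then be inserted into that edge, which creates no crossing and increases the length. We need three facts from Dumitrescu and T\'oth~\cite{dt}. The first refines a construction of Abellanas et al.~\cite{abellanas}, and they attribute the third to Hurtado et al.~\cite{hkrt}.

\begin{lemma}[\cite{dt}]\label{lem:dt}
Let $X$ be a set of even size, bisected by a line $\ell$ that avoids it.
\begin{enumerate}
\item[(i)] One can compute in polynomial time a noncrossing spanning path on $X$ whose edges all cross $\ell$, in monotone order along $\ell$, and whose two endpoints are incident to the two edges of $\conv X$ that cross $\ell$, one to each.
\item[(ii)] Any one additional point sees an edge of this path.
\item[(iii)] A point outside the convex hull of a simple polygon sees an edge of the polygon.
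\end{enumerate}
\end{lemma}

Part (ii) of the next lemma follows the cycle construction in~\cite{dt}, with the addition that a prescribed hull edge is kept.

\begin{lemma}\label{lem:cell}
Let $Q$ have at least three points, and let $ab$ be an edge of $\conv Q$.
\begin{enumerate}
\item[(i)] Some simple polygon with vertex set $Q$ contains every hull edge other than $ab$.
\item[(ii)] Let $X$ be the set of points of $Q$ interior to $\conv Q$, and assume that $X$ is not in convex position. If its size is odd, remove from $X$ a point interior to $\conv X$. Let $\ell$ be a line that avoids $Q$, bisects $X$, and has at least two vertices of $\conv Q$ on each side. Then some simple polygon with vertex set $Q$ contains $ab$ and has length at least $2\sum_{p\in X}\operatorname{dist}(p,\ell)-2\operatorname{diam}Q$.
\end{enumerate}
Both polygons can be computed in polynomial time.
\end{lemma}
\begin{proof}
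For (i), replace $ab$ in the hull boundary by a path from $a$ to $b$ that visits the interior points in order of decreasing angle at $a$ with the segment $ab$.

For (ii), assume that $\ell$ is vertical. Call the two edges of a convex hull that cross $\ell$ its top and bottom bridges. Take the path of Lemma~\ref{lem:dt}(i), from a point $s$ on the top bridge of $X$ to a point $t$ on the bottom bridge. Since all its edges cross $\ell$, it already has the required length. If a point was removed, insert it by Lemma~\ref{lem:dt}(ii). The path stays in $\conv X$.

The top bridge of $Q$ crosses $\ell$ above that of $X$. So it has an endpoint $u$ above the line through the top bridge of $X$, and $su$ meets $\conv X$ only at $s$. Choose $v$ on the bottom bridge of $Q$ symmetrically. The two bridges of $Q$ have no common endpoint, so $u\ne v$.

The segments $su$ and $tv$ do not cross. Indeed, $su$ can meet $\ell$ only above $\conv X$, and $tv$ only below it. On either side of $\ell$, the region between the two hull boundaries is a topological disk. The parts of the two segments in this disk have their ends on its boundary, and these ends do not alternate. A single crossing would force them to alternate.

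Close the path by $su$, $tv$, and the arc of the boundary of $\conv Q$ from $u$ to $v$ that contains $ab$. Insert the remaining hull vertices one at a time by Lemma~\ref{lem:dt}(iii). None of them sees $ab$, because the side of $ab$ that faces them belongs to the interior of the polygon.
\end{proof}

\subsection{A Cycle from a Matching: Details}

We now prove Lemma~\ref{lem:plan}. We may assume that $\delta$ is small in terms of $\alpha$. If the lemma fails, there are $\alpha$-diffuse sets $P_i$ with $n_i\ge i$ points that have no suitable plan of size at most $i$. We reach a contradiction by finding suitable plans of bounded size for infinitely many $i$.

Scale and translate each $P_i$ so that it has diameter $1$ and contains the origin. Let $M_i$ be a longest noncrossing matching on $P_i$. Give mass $1/n_i$ to each point of $P_i$ and to each edge of $M_i$, regarded as a pair of points. After passing to a subsequence, these measures converge weakly to a measure $\nu$ on points and a measure $\lambda$ on segments. Both marginals of $\lambda$ are at most $\nu$. An open disk of radius $r$ has $\nu$-measure at most $\alpha r^2$, so $\nu$ vanishes on sets of area zero.

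Choose coordinates in which the nondegenerate vertical segments have $\lambda$-measure zero. Let $\mathcal E$ be the set of nondegenerate, nonvertical segments in the support of $\lambda$.

\begin{lemma}\label{lem:cover}
There are finitely many pairwise disjoint open convex sets, each of width less than $\delta$, such that the segments of $\mathcal E$ contained in none of them have $\lambda$-measure at most $3\delta$.
\end{lemma}
\begin{proof}
A transversal crossing survives small perturbations, so no two segments of $\mathcal E$ cross transversally. On each line, take the union of the relative interiors of the segments of $\mathcal E$ that lie on that line, and call its components \emph{leaves}. The leaves are pairwise disjoint open segments. For fixed $a<b$, the lines that carry a leaf whose $x$-projection contains $[a,b]$ form a countable union of compact sets. Hence the maps used below are Borel.

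We first show that the endpoints of the leaves form a set of area zero; facts of this kind go back to Klee and Martin~\cite{km}. Fix rationals $a<b$, and consider the leaves whose projection contains $[a,b]$. Such a leaf is determined by its height $t$ at $x_0=(a+b)/2$. By disjointness, its slope $f(t)$ is a Lipschitz function of $t$, with constant $2/(b-a)$. Let $\xi(t)$ be the $x$-coordinate of its right endpoint. The graph of $\xi$ has area zero. The right endpoints are the image of this graph under the locally Lipschitz map $(t,x)\mapsto(x,\,t+f(t)(x-x_0))$, so they have area zero too. Left endpoints are symmetric, and there are countably many choices of $a$ and $b$.

It follows that $\lambda$-almost every segment of $\mathcal E$ lies in its leaf together with its endpoints. \emph{Trim} each leaf to its longest closed subsegment whose endpoints have $x$-coordinates in $\eta\mathbb Z$. For small $\eta>0$, all segments of $\mathcal E$ outside a set of measure $\delta$ lie in trimmed leaves. By Lusin's theorem, after discarding another set of measure $\delta$, they lie in a compact family of trimmed leaves.

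Split this family according to the $x$-projection. We get finitely many compact subfamilies whose unions are disjoint, and thus at positive distance from each other. Within a subfamily, the height of the midpoint is a continuous injection, so leaves of nearly equal height are uniformly close. Cut the range of heights into short intervals at values that carry no mass. Discard small open neighborhoods of the cut values, at a total cost of $\delta$.

Each remaining group of leaves lies in the trapezoid, possibly degenerate, between its lowest and highest members. Trapezoids from the same subfamily are disjoint. If the intervals are short enough, each trapezoid is as close as we wish to any one of its leaves. Then all the trapezoids are disjoint and have width less than $\delta$. Small open neighborhoods of them have the required properties.
\end{proof}

\paragraph{The cores.} Let $Z$ be the set of Lebesgue density points of the support of $\nu$. Then $\nu(Z)=1$, and every point of $Z$ is interior to arbitrarily small triangles with vertices in $Z$. Hence each set of positive $\nu$-measure from Lemma~\ref{lem:cover} contains a convex polygon with vertices in $Z$ that captures as much of its measure as we wish. Choose such polygons so that the total measure missed is less than $\delta$. These are the \emph{cores}. There is at least one, since $|M_i|=\Omega(n_i/\sqrt\alpha)$ and $\delta$ is small. We may assume that the set $V$ of their vertices is in general position.

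For each core, fix the direction $d$ of a strip of width less than $\delta$ that contains it. Choose $d$ generically, so that the points of each $P_i$ have distinct coordinates in direction $d$.

\paragraph{The subdivision.} Enclose everything in a large generic triangle, and triangulate the region between this triangle and the cores without new vertices. Around each $v\in V$ draw a small circle, and join its consecutive intersections with the edges at $v$ by \emph{chords}. The chords bound a convex \emph{small cell} around $v$, and they cut a corner off each face at $v$. What remains of a face is a \emph{large cell}. All cells are strictly convex polygons. We choose the radii so that the following hold.
\begin{enumerate}
\item[(a)] The relative interior of every chord contains two points of the support of $\nu$.
\item[(b)] Every cell has positive measure, and the small cells have total measure less than $\delta$.
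\item[(c)] In each truncated core, consider the chords at a first and at a last vertex of the core in direction $d$. Every line orthogonal to $d$ that meets one of these chords cuts off, at that end, less than a third of the measure of the cell.
\end{enumerate}
Conditions (b) and (c) hold for all small radii. For (a), the chords in one corner at $v$, with radii between $r$ and $2r$, sweep a region of area $\Theta(r^2)$. As $v$ is a density point, the support fills a $1-o(1)$ fraction of this region as $r\to0$. By Fubini's theorem, for some radius every chord at $v$ meets the support in a set of positive length.

Call two cells adjacent if they share a chord. The region outside the cores is connected, and every interior edge of its triangulation has an endpoint in $V$. So the cells other than the cores form a connected graph. Fix a spanning tree $\mathcal T$ of all cells in which every core has degree one.

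Now let $i$ be large. For each chord, choose two points of $P_i$ that converge to the two points in (a). Replace the line of the chord by the line through the chosen points, and move each vertex of a small cell to the intersection of its two new lines. This perturbation tends to zero. Hence, for large $i$, we still have a convex subdivision of the same combinatorial type, and each chord has exactly two points of $P_i$ in its relative interior.

Assign these two points to both cells if the chord is an edge of $\mathcal T$, and only to the large cell otherwise. Assign every other point to one cell that contains it. By (b), each cell receives $\Omega(n_i)$ points. In each cell that receives them, the two points of a chord form a hull edge of the cell's point set.

\paragraph{The cycle.} In a cell that is not a core, the hull edges given by $\mathcal T$ are pairwise disjoint, so some hull edge is not among them. By Lemma~\ref{lem:cell}(i), the points of the cell span a simple polygon that contains all the edges given by $\mathcal T$.

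Let $Q$ be the point set of a core. A convex curve of diameter at most $1$ is covered by $O(n_i^{1/4})$ disks of radius $n_i^{-1/4}$. Thus every subset of $P_i$ in convex position has $O(\alpha n_i^{3/4})$ points. The set $X$ of Lemma~\ref{lem:cell}(ii) is therefore defined, and it misses only $o(n_i)$ points of $Q$. Bisect it by a line $\ell$ orthogonal to $d$. By (c), each side of $\ell$ contains a whole chord, and hence two hull vertices of $Q$. Lemma~\ref{lem:cell}(ii) gives a simple polygon on $Q$ that contains the edge given by $\mathcal T$ and has length at least
\[
2\sum_{p\in Q}\operatorname{dist}(p,\ell)-o(n_i).
\]
Since the core lies in a strip of width less than $\delta$ orthogonal to $\ell$, every edge $pq$ of $M_i$ with $p,q\in Q$ satisfies $|pq|\le\operatorname{dist}(p,\ell)+\operatorname{dist}(q,\ell)+\delta$.

By Lemma~\ref{lem:cover} and the choice of the cores, all segments of $\mathcal E$ outside a set of measure $O(\delta)$ have both endpoints in the interior of one truncated core. By weak convergence, for large $i$ the edges of $M_i$ with both endpoints in one core have total length at least $|M_i|-O(\delta n_i)$. So the polygons in the cores have total length at least $2|M_i|-O(\delta n_i)$.

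Finally, for each edge of $\mathcal T$, delete the common edge from the two polygons that contain it. The shared pairs are disjoint and $\mathcal T$ is a tree, so the result is a single spanning cycle on $P_i$. It is noncrossing, because the polygons lie in convex cells with disjoint interiors. We deleted a bounded number of edges, so its length is at least $2\mu(P_i)-O(\delta n_i)$. The size of the plan is bounded independently of $i$. This contradiction proves Lemma~\ref{lem:plan}.\qed

\section{Some Further Properties}\label{sec:more}

The map $c$ of Section~\ref{sec:sandwich} also describes the set of all noncrossing matchings with prescribed left and right endpoints, whose size was studied by Sharir and Welzl~\cite{sw}. The following is a geometric counterpart of Propp's lattice of perfect matchings of a plane bipartite graph~\cite{propp}. In our setting no plane host graph is given, and two matchings may cross each other.

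\begin{proposition}
Fix labels as in Section~\ref{sec:sandwich}. The noncrossing perfect matchings that respect the labels, ordered by their profiles, form a nonempty lattice.
\end{proposition}
\begin{proof}
Let $H\ge\max_j|y_j|$. The profiles with entries in $[-H,H]$ form a complete lattice, and by Observation~\ref{obs:mono} the map $c$ is a monotone map of this lattice to itself. Its fixed points are the matchings in question. They form a nonempty lattice by Tarski's theorem~\cite{tarski}.
\end{proof}

\begin{observation}
The relation between cycles and matchings in Theorem~\ref{thm:diffuse} does not extend to all point sets.
\end{observation}

For the vertices of a regular $n$-gon we have $\mu(P)=\Theta(nD)$, while the only noncrossing spanning cycle is the boundary, of length $O(D)$. An approximation scheme for cycles on arbitrary inputs will therefore need a finer upper bound than $2\mu(P)+D$.

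\end{document}
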